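\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{apptheorem}{Theorem A}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ydh}{{}^{H}_{H}\mathcal{YD}}
\newcommand\id{\operatorname{id}}
\newcommand\gr{\operatorname{gr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\def\k{\Bbbk}
\def\ot{\otimes}
\def\B{\mathfrak{B}}
\def\u{\mathfrak{u}}
\def\mA{\mathcal{A}}
\def\mE{\mathcal{E}}
\def\mH{\mathcal{H}}
\def\mM{\mathcal{M}}
\def\mP{\mathcal{P}}
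\def\mR{\mathcal{R}}
\def\mV{\mathcal{V}}
\def\mZ{\mathcal{Z}}
\def\Gc{\mathcal{G}}
\def\bs{\boldsymbol}
\def\pf{\begin{proof}}
\def\epf{\end{proof}}

\begin{document}

\title[Liftings over an arbitrary Hopf coradical]{Liftings of Nichols algebras\\ over an arbitrary Hopf coradical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the liftings of a finite-dimensional Nichols algebra of diagonal type, principally realized over an arbitrary finite-dimensional Hopf algebra $H$, provided that its Dynkin diagram has no isolated vertex labeled $-1$. All of them are cocycle deformations of the bosonization. No semisimplicity of $H$ is required.

The proof rests on a reduction theorem that does not require the braiding to be diagonal. It replaces $H$ by a coquasitriangular Hopf algebra whose simple comodules occur in the tensor powers of the infinitesimal braiding. We also prove two conjectures of Garc\'ia Iglesias and Jury Giraldi on coproducts of root vectors.
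\end{abstract}
\maketitle

\section{Introduction}

The lifting method of Andruskiewitsch and Schneider \cite{AS} applies to Hopf algebras whose coradical is a Hopf subalgebra. Andruskiewitsch and Cuadra \cite{AC} extended it to all finite-dimensional Hopf algebras, replacing the coradical by the subalgebra it generates, the \emph{Hopf coradical}. This article is about the lifting step of the extended method.

Our data are:
\begin{itemize}[leftmargin=*]\renewcommand{\labelitemi}{$\circ$}
\item A \emph{pair} $(L,H)$, that is, a finite-dimensional Hopf algebra $L$ and a Hopf subalgebra $H$ containing the coradical of $L$. For instance, $L$ may be arbitrary and $H$ its Hopf coradical.
\item The decomposition $\gr L\simeq R\#H$ attached to the wedge filtration by $H$. We call $R$ the \emph{diagram} and $V=R^1\in\ydh$ the \emph{infinitesimal braiding}. If $R$ is the Nichols algebra $\B(V)$, then the pair is a \emph{lifting} of $V$.
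\end{itemize}

We say that the pair is \emph{split} if $L$ is a cocycle deformation of $\B(V)\#H$ in a way that preserves $H$; see Proposition \ref{pro:split}. One would like to know which pairs are split, and to list them.

The general results so far concern cosemisimple $H$. Let $V$ be of diagonal type, with a principal realization. Then $R=\B(V)$ by \cite{A-nichols}. Following the strategy of \cite{Ma,AAGMV}, the liftings of Cartan types $A$ and $G_2$ were computed in \cite{AAG,GJ}, and Angiono and Garc\'ia Iglesias \cite{AG} treated all diagonal types. In particular, pointed Hopf algebras over abelian groups are split over their coradicals. The same holds for pointed Hopf algebras of odd dimension \cite{AHV}, and a proof of $R=\B(V)$ for all pointed Hopf algebras has been proposed in \cite{X}.

For non-semisimple $H$, the work we know of deals with particular families of bases, see \cite{GaJ,AA}, or with the first step of the strategy, see \cite{AV}. There are two difficulties. The Hopf algebras generated by their coradicals are not classified, so one cannot proceed case by case. Also, $V$ need not lift to an $H$-stable subspace of $L$, so $L$ need not be a quotient of $T(V)\#H$.

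We show that the structure of $H$ is not needed, under one condition on $V$. A quotient $F$ of $V$ in $\ydh$ is \emph{isolated} if $F\neq0$ and $c_{F,V}c_{V,F}=\id$. For a principal realization of diagonal type, such a quotient exists exactly when the Dynkin diagram has an isolated vertex labeled $-1$. It never exists when $\dim H$ is odd, see Lemma \ref{lem:odd}.

\begin{maintheorem}
Let $(L,H)$ be a pair whose infinitesimal braiding $V$ has no isolated quotient.
\begin{enumerate}[leftmargin=*]
\item Assume that $(L,H)$ is a lifting. Then there are a lifting $(P,K)$ of the same braided vector space and a Hopf algebra map $\pi:P\to L$ such that:
\begin{itemize}
\item $K$ is coquasitriangular, and its simple comodules are subquotients of the tensor powers of $V$;
\item $L=\pi(P)H$;
\item $(L,H)$ is split if and only if $(P,K)$ is split.
\end{itemize}
\item If the coaction of $V$ takes values in a pointed Hopf subalgebra of $H$ with abelian group, then $R=\B(V)$, and $L$ is generated by $H$ and skew-primitive elements.
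\item If the composition factors of $V$ are one-dimensional, then $L$ is a cocycle deformation of $\B(V)\#H$.
\item If $V$ is a principal realization of diagonal type, then $L$ is isomorphic to one of the Hopf algebras $\u(\bs\lambda,\partial)$ of Definition \ref{def:u}, and all of these are liftings of $V$. Here $\bs\lambda$ has one entry for each $H$-invariant defining relation of $\B(V)$, and $\partial\in\Ext^1_H(V,\k)$.
\end{enumerate}
\end{maintheorem}
\pf
See Theorems \ref{thm:reduction}, \ref{thm:triangular}, \ref{thm:diagonal} and \ref{thm:list}, respectively.
\epf

Parts (3) and (4) complete the extended method for these braidings, over all Hopf coradicals at once. Theorem \ref{thm:triangular} also gives splitting for a class of non-diagonal braidings. If the tensor powers of $V$ are semisimple, then the coradical of $P$ is a Hopf subalgebra, so (1) takes the problem back to the setting of \cite{AS}.

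We do not prove that every pair is split. Part (1) is a reduction, and parts (2)--(4) use the pointed case \cite{A-nichols,AG} as an input. Isolated quotients carry an obstruction that we have not been able to rule out, see Remark \ref{rem:open}.

The main idea is to work with $L$-comodules that carry a compatible action of $H$. Lifting $V$ to this category is obstructed by a class in $\Ext^2(V,\k)$, computed in $\ydh$. The part of this class that does not come from the subcategory generated by $V$ is a map from $V$ to a derived functor of $\k$. Lemma \ref{lem:transparent} shows that the target has trivial double braiding with $V$, so the map is zero.

The article has the following structure. Section \ref{sec:prelim} contains the notation and the results we quote. In Section \ref{sec:reduction} we prove the reduction theorem. In Section \ref{sec:diagonal} we apply it to triangular and diagonal braidings and list the liftings. The Appendix, which is independent of the rest, proves Conjectures 1 and 2 of \cite{GJ}.

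\section{Preliminaries}\label{sec:prelim}

The field $\k$ is algebraically closed of characteristic zero. Hopf algebras, modules and comodules are finite-dimensional, except for tensor algebras, pre-Nichols algebras and the objects built from them. We write ${}^L\mM$ and ${}_L\mM$ for the categories of left comodules and left modules. Tensor functors are exact; see \cite{EGNO} for tensor categories. In a braided category we set $c^2_{X,Y}=c_{Y,X}c_{X,Y}$, and $Y$ is \emph{transparent} if $c^2_{X,Y}=\id$ for all $X$.

Two finite-dimensional Hopf algebras are cocycle deformations of each other if and only if they admit a bi-Galois object, if and only if their comodule categories are tensor equivalent \cite{S}. Such an equivalence preserves dimensions.

\subsection{Pairs}
Let $(L,H)$ be a pair and set $L_{[n]}=\wedge^{n+1}H$. This is a Hopf algebra filtration, and $\gr L\simeq R\#H$, where $R$ is a connected graded Hopf algebra in $\ydh$. The iterated coproduct embeds $R^n$ in $V^{\ot n}$. Thus $V$ is the space of primitive elements of $R$, and it generates a copy of $\B(V)$. See \cite[\S1]{AC}; the arguments there use only that $H$ is a Hopf subalgebra containing the coradical.

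\begin{lem}\label{lem:odd}
If $\dim H$ is odd, then $V$ has no isolated quotient.
\end{lem}
\pf
An isolated quotient $F$ generates a symmetric tensor subcategory of $\ydh$. It is the comodule category of a Hopf subalgebra of the dual of the Drinfeld double of $H$, which has odd dimension by the Nichols--Zoeller theorem. By \cite{EG}, this subcategory is braided equivalent to the representations of a finite group, with the usual symmetry. Hence $\B(F)$ corresponds to a symmetric algebra and is infinite-dimensional. But it is a quotient of $\B(V)\subseteq R$.
\epf

\subsection{Relative Yetter--Drinfeld modules}
Let $\mE=\mE(L,H)$ be the category of left $L$-comodules $M$ with a left $H$-action such that
\begin{equation}\label{eqn:yd}
\delta(h\cdot m)=h_{(1)}m_{(-1)}S(h_{(3)})\ot h_{(2)}\cdot m_{(0)},\qquad h\in H,\ m\in M.
\end{equation}
To give the action is the same as to give the half-braiding
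\[
c_{X,M}:X\ot M\to M\ot X,\qquad x\ot m\mapsto x_{(-1)}\cdot m\ot x_{(0)},\qquad X\in{}^H\mM.
\]
So $\mE$ is the center of ${}^L\mM$ relative to ${}^H\mM$, see \cite{Mj,GNN}. It is a finite tensor category, and it depends only on the inclusion ${}^H\mM\subseteq{}^L\mM$.

The category $\mZ=\ydh$ is a full tensor subcategory of $\mE$, closed under subquotients. If $X\in\mZ$, then $c_{X,M}$ is a morphism in $\mE$. The largest subobject of $M$ lying in $\mZ$ is $M_{[0]}=\delta^{-1}(H\ot M)$. It is nonzero if $M\neq0$, because $H$ contains the coradical. Hence all simple objects of $\mE$ lie in $\mZ$.

\subsection{Pointed Hopf algebras over abelian groups}
A \emph{principal realization of diagonal type} is a direct sum $V=\bigoplus_i\k x_i$ of one-dimensional objects of $\ydh$. We write $\delta(x_i)=g_i\ot x_i$, $h\cdot x_i=\chi_i(h)x_i$ and $q_{ij}=\chi_j(g_i)$. A multihomogeneous $r\in T(V)$ is an eigenvector for $H$, with character $\chi_r$.

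Assume that $\dim\B(V)<\infty$. We fix a set $\Gc(V)=\Gc_0\sqcup\dots\sqcup\Gc_\ell$ of multihomogeneous defining relations, stratified as in \cite[\S3]{AG}. It consists of the relations of each connected component of the diagram, and of the $q$-commutators between different components. Modulo the previous strata, the elements of $\Gc_k$ are primitive if $k<\ell$, and they generate a normal Hopf subalgebra if $k=\ell$.

\begin{theorem}\label{thm:pointed}
Let $A$ be a finite-dimensional pointed Hopf algebra whose group $\Lambda=G(A)$ is abelian, and let $W$ be the infinitesimal braiding of $(A,\k\Lambda)$.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item \cite[Theorem 2]{A-nichols} $A$ is generated by group-like and skew-primitive elements.
\item \cite[Corollary 1.2]{AG} $A$ is a cocycle deformation of $\B(W)\#\k\Lambda$, by a cocycle that is trivial on $\k\Lambda$.
\item \cite[\S3]{AG} Let $\bs\lambda=(\lambda_r)_{r\in\Gc(W)}$ be scalars with $\lambda_r=0$ if $\chi_r\neq\epsilon$. Set $\mA_0=T(W)\#\k\Lambda$ and $\mA_{k+1}=\mA_k/\langle\gamma_k(r)-\lambda_r:r\in\Gc_k\rangle$, where $\gamma_k$ is a $\Lambda$-linear cleaving map of $\mA_k$. Then each $\mA_k$ is a right cleft object for the corresponding quotient of $T(W)\#\k\Lambda$. In particular, $\mA(\bs\lambda)=\mA_{\ell+1}$ is a cleft object for $\B(W)\#\k\Lambda$.\qed
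\end{enumerate}
\end{theorem}

\section{The reduction theorem}\label{sec:reduction}

We fix a pair $(L,H)$, with diagram $R$ and infinitesimal braiding $V$.

\subsection{Symbols}
Consider an extension
\begin{equation}\label{eqn:extension}
0\to\k1\to E\to U\to0\quad\text{in }\mE,\qquad U\in\mZ.
\end{equation}
Choose a linear section $s:U\to E$. There is a linear map $a:U\to L$ with
\begin{equation}\label{eqn:a}
\delta(su)=a(u)\ot1+u_{(-1)}\ot su_{(0)}.
\end{equation}
Coassociativity gives $\Delta a(u)=a(u)\ot1+u_{(-1)}\ot a(u_{(0)})$. Thus $a(u)\in L_{[1]}$, and its class in $L_{[1]}/H=V\#H$ lies in $V$. We obtain a map
\[
\tau_E:U\to V,
\]
which we call the \emph{symbol} of $E$. It does not depend on $s$, it is colinear, and it is $H$-linear by \eqref{eqn:yd}. Symbols are compatible with pullbacks and additive under Baer sums. Moreover,
\begin{equation}\label{eqn:kernel}
\ker\tau_E=E_{[0]}/\k1.
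\end{equation}
In particular, $\tau_E=0$ if and only if $E\in\mZ$.

\begin{lem}\label{lem:kappa}
There is $\kappa\in\Ext^2_{\mZ}(V,\k)$ such that every morphism $p:U\to V$ in $\mZ$ with $p^*\kappa=0$ is the symbol of an extension \eqref{eqn:extension}.
\end{lem}
\pf
We regard $L$ as an object of $\mE$, with the regular coaction and the adjoint action. Let $N_L\subseteq L_{[1]}$ be the preimage of $V$. The formula for the coproduct of $V$ in $\gr L$ gives
\begin{equation}\label{eqn:N}
\Delta(x)\in x\ot1+H\ot N_L,\qquad x\in N_L.
\end{equation}
So $N_L$ is a subobject of $L$, the quotient $N_L/\k1$ lies in $\mZ$, and the symbol of $N_L$ is the projection $N_L/\k1\to V$.

Embed $H$ in an injective object $I$ of $\mZ$, and let $0\to I\to N\to V\to0$ be the pushout of $0\to H\to N_L\to V\to 0$. Then $N/\k1$ lies in $\mZ$, being a quotient of $I/\k1\oplus N_L/\k1$. The symbol of $N$ is again the projection onto $V$. Let $\kappa$ be the class of $N/\k1$ in $\Ext^1_{\mZ}(V,I/\k1)\simeq\Ext^2_{\mZ}(V,\k)$.

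If $p^*\kappa=0$, then $p$ lifts to a morphism $U\to N/\k1$. The pullback of $N$ along this morphism has symbol $p$.
\epf

\subsection{Transparent objects}
The next lemma is familiar for $i=0$. We need it also for $i=1,2$.

\begin{lem}\label{lem:transparent}
Let $\Phi:\mV\to\mZ'$ be a braided tensor functor between braided finite tensor categories, and let $\Psi$ be its right adjoint. Then the derived functors $T^i=\mathbf R^i\Psi(\k)$, $i\geq0$, are transparent objects of $\mV$.
\end{lem}
\pf
Fix $X\in\mV$. For $I\in\mZ'$, let $\varepsilon_I:\Phi\Psi I\to I$ be the counit. By rigidity, the map $X\ot\Psi I\to\Psi(\Phi X\ot I)$ adjoint to $\id\ot\varepsilon_I$ is an isomorphism. It carries $c^2_{X,\Psi I}$ to $\Psi(c^2_{\Phi X,I})$, because $\Phi$ is braided and the braiding is natural with respect to $\varepsilon_I$.

Let $I^\bullet$ be an injective resolution of $\k$. Then $\Phi X\ot I^\bullet$ is an injective resolution of $\Phi X$. The chain map $c^2_{\Phi X,I^\bullet}$ extends $c^2_{\Phi X,\k}=\id$, so it is homotopic to the identity. Applying $\Psi$, we see that $c^2_{X,\Psi I^\bullet}$ induces the identity on the cohomology $X\ot T^i$ of $X\ot\Psi I^\bullet$. By naturality, the induced map is $c^2_{X,T^i}$.
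\epf

\begin{cor}\label{cor:ext}
Let $\mZ'$ be a braided finite tensor category and $\mV\subseteq\mZ'$ a full tensor subcategory, closed under subquotients. Assume that $Y\in\mV$ has no nonzero quotient that is transparent in $\mV$.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item For each $\xi\in\Ext^2_{\mZ'}(Y,\k)$ there is an epimorphism $p:U\to Y$ in $\mV$ with $p^*\xi=0$.
\item Let $p:U\to Y$ be an epimorphism in $\mV$, and let $D$ be an extension of $U$ by $\k$ in $\mZ'$. If the restriction of $D$ to $\ker p$ lies in $\mV$, then so does $D$.
\end{enumerate}
\end{cor}
\pf
Here $\Psi I$ is the largest subobject of $I$ that lies in $\mV$. Let $(I^\bullet,d)$ be an injective resolution of $\k$, with cocycles $Z^i$. Then $T^i=\Psi Z^i/d(\Psi I^{i-1})$, and $\Hom(Y,T^i)=0$ by Lemma \ref{lem:transparent}.

(a) Represent $\xi$ by $f:Y\to Z^2$. The image of $f$ lies in $\Psi Z^2$ and is zero in $T^2$. So it lies in $d(\Psi I^1)$, and we take $U=Y\times_{Z^2}\Psi I^1$.

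(b) Write $D=U\times_{Z^1}I^0$ for some $f:U\to Z^1$, and let $\bar f:U\to T^1$ be the induced map. If $D\in\mV$, then the image of $D$ in $I^0$ lies in $\Psi I^0$, so $\bar f=0$. Conversely, if $\bar f=0$, then $D\subseteq U\oplus\Psi I^0$, so $D\in\mV$. Applying this to $\ker p$, we find that $\bar f$ vanishes on $\ker p$. Thus $\bar f$ factors through $Y$, and it is zero.
\epf

\subsection{Split pairs}
If $B$ is an $H$-module algebra, then $B\,\underline\ot\,\B(V)$ is the algebra with product $(b\ot x)(b'\ot x')=b(x_{(-1)}\cdot b')\ot x_{(0)}x'$.

\begin{definition}\label{def:torsor}
A \emph{torsor} for $V$ is an $H$-module algebra $B$, together with a submodule $E\ni1$ and an $H$-linear isomorphism $\tau:E/\k1\to V$, such that:
\begin{itemize}[leftmargin=*]\renewcommand{\labelitemi}{$\circ$}
\item $E$ generates $B$, and $\dim B=\dim\B(V)$;
\item there is an algebra map $\rho:B\to B\,\underline\ot\,\B(V)$ with $\rho(e)=e\ot1+1\ot\tau(e)$ for $e\in E$.
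\end{itemize}
A \emph{splitting algebra} for $(L,H)$ is a torsor such that $B$ is an algebra in $\mE$, $E$ is a subobject, and $\tau$ is the symbol of $E$.
\end{definition}

\begin{lem}\label{lem:galois}
Set $\mH=\B(V)\#H$. If $B$ is a torsor, then $\mA=B\#H$ is a right $\mH$-Galois object. If $B$ is a splitting algebra and $R=\B(V)$, then $\mA$ is an $(L,\mH)$-bi-Galois object.
\end{lem}
\pf
Choose a linear section $s:V\to E$ of $\tau$. The map $\rho$ is $H$-linear, as it is so on $E$. The map $B\,\underline\ot\,\B(V)\to\mA\ot\mH$, $b\ot x\mapsto bx_{(-1)}\ot x_{(0)}$, is multiplicative, and it turns the action of $H$ into the adjoint action through $\Delta$. Composing the two, we get an algebra map $\varrho:\mA\to\mA\ot\mH$ with
\[
\varrho(sv)=sv\ot1+v_{(-1)}\ot v_{(0)},\qquad \varrho(h)=\Delta(h).
\]
It is a coaction, as one checks on these generators.

The image of the canonical map $\mA\ot\mA\to\mA\ot\mH$ is $(\mA\ot1)\varrho(\mA)$. The elements $x\in\mH$ such that $1\ot x$ lies in this image form a subalgebra. Indeed, if $1\ot x'=\sum(t\ot1)\varrho(t')$, then $1\ot xx'=\sum(t\ot1)(1\ot x)\varrho(t')$. This subalgebra contains $H$. It contains $V$, because
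\[
1\ot v=(S(v_{(-1)})\ot1)\bigl(\varrho(sv_{(0)})-sv_{(0)}\ot1\bigr).
\]
So the canonical map is surjective, and it is bijective by dimension.

Now let $B$ be a splitting algebra. By \eqref{eqn:yd}, $b\#h\mapsto b_{(-1)}h_{(1)}\ot b_{(0)}\#h_{(2)}$ makes $\mA$ a left $L$-comodule algebra. The two coactions commute: with the notation of \eqref{eqn:a}, both composites send $sv$ to
\[
a(v)\ot1\ot1+v_{(-1)}\ot sv_{(0)}\ot1+v_{(-2)}\ot v_{(-1)}\ot v_{(0)}.
\]
If $R=\B(V)$, then $L$ is generated by $H$ and $a(V)$, and $\dim L=\dim\mA$. The argument of the previous paragraph then shows that $\mA$ is left Galois.
\epf

\begin{pro}\label{pro:split}
The following conditions are equivalent. When they hold, we say that $(L,H)$ is \emph{split}.
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item There are a Hopf algebra $H'$, an object $V'\in{}^{H'}_{H'}\mathcal{YD}$ and a tensor equivalence ${}^{\B(V')\#H'}\mM\to{}^L\mM$ that carries ${}^{H'}\mM$ onto ${}^H\mM$.
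\item $R=\B(V)$, and $(L,H)$ has a splitting algebra.
\item There is an $(L,\B(V)\#H)$-bi-Galois object that contains $H$ as a bicomodule subalgebra.
\end{enumerate}
\end{pro}
\pf
(ii)$\Rightarrow$(iii) is Lemma \ref{lem:galois}. For (iii)$\Rightarrow$(i), take the cotensor product with the bi-Galois object. It is the identity on ${}^H\mM$, by dimension.

(i)$\Rightarrow$(ii). The left coideal subalgebra $\B(V')$ is a splitting algebra for $(\B(V')\#H',H')$. Its generating subobject is $\k1\oplus V'$, and $\rho$ is its braided coproduct. The given equivalence induces an equivalence of relative centers, which preserves dimensions, the subobjects $M_{[0]}$ and the maps $c_{X,M}$. So we obtain an algebra $B$ in $\mE$, generated by a subobject $E$ with $E_{[0]}=\k1$ and $U=E/\k1\in\mZ$. We also obtain an algebra map $B\to B\,\underline\ot\,\B(U)$ of the required form, and $\dim B=\dim\B(U)=\dim R$.

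The symbol $U\to V$ is injective by \eqref{eqn:kernel}. A cocycle deformation does not change the coalgebra, hence it does not change the wedge filtration. So $\dim V=\dim V'=\dim U$, and the symbol is bijective. Thus $B$ is a splitting algebra, and $\dim R=\dim\B(V)$.
\epf

\subsection{The Hopf algebra $P$}\label{sec:P}
We introduce two full subcategories.
\begin{itemize}[leftmargin=*]\renewcommand{\labelitemi}{$\circ$}
\item $\mV\subseteq\mZ$ consists of the objects all of whose composition factors are subquotients of some $V^{\ot n}$, $n\geq0$.
\item $\mP\subseteq\mE$ consists of the objects all of whose composition factors lie in $\mV$.
\end{itemize}
Both are closed under subquotients, extensions and tensor products, and $\mP\cap\mZ=\mV$. They are also closed under duals, since a sub-bialgebra of a finite-dimensional Hopf algebra is a Hopf subalgebra. Tannaka reconstruction for the forgetful functor gives finite-dimensional Hopf algebras $K\subseteq P$ with
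\[
{}^K\mM=\mV,\qquad{}^P\mM=\mP.
\]
Then $(P,K)$ is a pair, and $K$ is coquasitriangular because $\mV$ is braided.

Forgetting the action of $H$ gives a Hopf algebra map $\pi:P\to L$ with $\pi(K)\subseteq H$. Each $M\in\mP$ has the half-braiding $(c_{X,M})_{X\in\mV}$, which is natural in $M$. This defines a fully faithful tensor functor
\begin{equation}\label{eqn:Phi}
\Phi_P:\mP\to\mE(P,K).
\end{equation}

We will use the following condition.
\begin{equation}\label{eqn:star}
\text{There is an extension \eqref{eqn:extension} in $\mP$ whose symbol is surjective.}
\end{equation}
By Lemma \ref{lem:kappa} and Corollary \ref{cor:ext}(a), \emph{\eqref{eqn:star} holds if $V$ has no isolated quotient}.

\begin{pro}\label{pro:P}
Assume \eqref{eqn:star}, and let $V_P$ be the infinitesimal braiding of $(P,K)$. Then $\gr\pi$ induces an isomorphism $V_P\simeq\Phi_P(V)$. If moreover $R=\B(V)$, then $(P,K)$ is a lifting and $L=\pi(P)H$.
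\end{pro}
\pf
An extension \eqref{eqn:extension} in $\mP$ is both a $P$-comodule and an $L$-comodule. So it has two symbols, $\tau^P_E:U\to V_P$ and $\tau_E=\gr\pi\circ\tau^P_E$. Their kernels coincide, by \eqref{eqn:kernel} and the equality $\mP\cap\mZ=\mV$.

Apply this to the $P$-comodule $N_P$ of \eqref{eqn:N}, for which $\tau^P$ is surjective. It follows that $\gr\pi:V_P\to V$ is injective. Now apply it to an extension $E$ as in \eqref{eqn:star}. It follows that $\gr\pi:V_P\to V$ is surjective, and that $\tau^P_E$ induces an isomorphism $\Phi_P(U/\ker\tau_E)\to V_P$. This proves the first claim.

The map $\gr\pi$ restricts to a map of graded algebras and coalgebras from the diagram of $(P,K)$ to $R$. It is injective on primitive elements, hence injective. If $R=\B(V)$, then it is also surjective. In this case $L_{[n]}=\pi(P_{[n]})H+L_{[n-1]}$ for all $n$, so $L=\pi(P)H$.
\epf

\subsection{Change of base}
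We now transport splitting algebras from one pair to another.

\begin{pro}\label{pro:transfer}
Assume that $R=\B(V)$ and that $V$ has no isolated quotient. Let $(L',H')$ be a pair whose infinitesimal braiding $V'$ has the same dimension as $V$. Let $\Phi:\mP\to\mE(L',H')$ be a fully faithful tensor functor that preserves underlying vector spaces, the subobjects $M_{[0]}$, and the maps $c_{X,M}$ for $X\in\mV$.

If $(L',H')$ is split, then so is $(L,H)$.
\end{pro}
\pf
The image of a fully faithful tensor functor between finite tensor categories is closed under subquotients \cite[\S6.3]{EGNO}. We identify $\mP$ with its image, so that $\mV\subseteq\mZ':={}^{H'}_{H'}\mathcal{YD}$.

Take $E\in\mP$ as in \eqref{eqn:star}, with symbol $p:U\to V$. By \eqref{eqn:kernel}, the symbol of $E$ for the pair $(L',H')$ has the same kernel as $p$. It therefore induces an injection $V\to V'$ in $\mZ'$, which is bijective by dimension. We identify $V'=V$ by this map, so that both symbols of $E$ equal $p$.

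Let $B'$ be a splitting algebra for $(L',H')$, with generating subobject $E'$. Consider the Baer difference
\[
D=p^*E'-E,
\]
an extension of $U$ by $\k$ in $\mE(L',H')$. Its symbol is zero, so $D\in\mZ'$. Its restriction to $\ker p$ is the opposite of the restriction of $E$, which lies in $\mV$. By Corollary \ref{cor:ext}(b), $D\in\mV$.

The Baer sum $p^*E'=D+E$ is a subquotient of $D\oplus E$, so it lies in $\mP$. Hence its quotient $E'$ lies in $\mP$, and so does the algebra $B'$ generated by $E'$. For the pair $(L,H)$, the symbol of $D+E$ is $p$, so the symbol of $E'$ is $\id_V$. Finally, the algebra $B'\,\underline\ot\,\B(V)$ is the same for both pairs, because $\Phi$ preserves the maps $c_{X,M}$. Thus $B'$ is a splitting algebra for $(L,H)$.
\epf

\begin{theorem}\label{thm:reduction}
Let $(L,H)$ be a lifting of $V$, and assume that $V$ has no isolated quotient. Then $(P,K)$ is a lifting of the same braided vector space, and $L=\pi(P)H$. Moreover, $(L,H)$ is split if and only if $(P,K)$ is split.
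\end{theorem}
\pf
The first assertions are Proposition \ref{pro:P}. If $(P,K)$ is split, apply Proposition \ref{pro:transfer} to \eqref{eqn:Phi}. Conversely, a splitting algebra for $(L,H)$ lies in $\mP$, since it is generated by an extension of $V$ by $\k$. Its image under $\Phi_P$ is a splitting algebra for $(P,K)$.
\epf

\begin{rem}
If all $V^{\ot n}$ are semisimple in $\ydh$, then tensor products of simple objects of $\mV$ are semisimple. So the coradical of $P$ is a Hopf subalgebra, whatever $H$ is.
\end{rem}

The same construction yields a factorization inside $L$.

\begin{cor}\label{cor:factor}
Keep the hypotheses of Theorem \ref{thm:reduction}. Let $C\subseteq H$ be a Hopf subalgebra with $\delta(V)\subseteq C\ot V$. Let $L'=\bigcup_n\wedge^nC$ be the largest Hopf subalgebra of $L$ with the same coradical as $C$, and set $H'=L'\cap H$. Then $(L',H')$ is a lifting of $V$, and $L=L'H$.
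\end{cor}
\pf
Regard an object of $\mP$ as an $L$-comodule. Its composition factors are subquotients of tensor powers of $V$, so they are $C$-comodules. Hence $\pi(P)\subseteq L'$, and $L=L'H$. Since $L'_{[n]}=L'\cap L_{[n]}$, the diagram of $(L',H')$ is a subalgebra of $R$. It contains the image of the diagram of $(P,K)$, which is $R$.
\epf

\section{Triangular and diagonal type}\label{sec:diagonal}

We first put Theorem \ref{thm:pointed} in relative form.

\begin{lem}\label{lem:pointed}
A pair $(A,C)$ is split if $A$ is pointed and $\Lambda=G(A)$ is abelian.
\end{lem}
\pf
We check condition (i) of Proposition \ref{pro:split}, which is invariant under cocycle deformations. By Theorem \ref{thm:pointed}(b), we may assume that $A=\B(W)\#\k\Lambda$. The first term of the coradical filtration of $C$ is $(\k\oplus W_1)\#\k\Lambda$, for a Yetter--Drinfeld submodule $W_1\subseteq W$. Then $C=\B(W_1)\#\k\Lambda$ by Theorem \ref{thm:pointed}(a). Choose a complement $W_2$ of $W_1$. By \cite[\S13.2]{HS}, $A\simeq\B(V')\#C$, with $V'=(\ad\B(W_1))(W_2)\in{}^C_C\mathcal{YD}$.
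\epf

\subsection{The triangular case}

\begin{theorem}\label{thm:triangular}
Let $(L,H)$ be a pair such that $\delta(V)\subseteq C\ot V$, for a pointed Hopf subalgebra $C\subseteq H$ with abelian group.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item The diagram is $\B(V)$.
\item If $V$ has no isolated quotient, then $L=L'H$ for a pointed Hopf subalgebra $L'$, and $L$ is generated by $H$ and skew-primitive elements.
\item If, in addition, every transparent object of $\mV$ is a sum of copies of $\k$, then $(L,H)$ is split.
\end{enumerate}
\end{theorem}
\pf
(a) As $R^n$ embeds in $V^{\ot n}$, the subspace $R\#C$ is a pointed Hopf subalgebra of $\gr L$ with abelian group. Its group-like and skew-primitive elements lie in degrees $\leq1$. By Theorem \ref{thm:pointed}(a), $R$ is generated by $V$.

(b) Apply Corollary \ref{cor:factor}, and then Theorem \ref{thm:pointed}(a) to $L'$.

(c) Restricting the action to $H'$ gives a tensor functor $\Phi:\mP\to\mE(L',H')$. By Lemma \ref{lem:pointed} and Proposition \ref{pro:transfer}, it is enough to show that $\Phi$ is full.

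Let $\Psi$ be the right adjoint of the braided functor $\Phi:\mV\to{}^{H'}_{H'}\mathcal{YD}$. The object $\Psi(\k)$ is transparent by Lemma \ref{lem:transparent}, and $\Hom(\k,\Psi(\k))=\k$. So $\Psi(\k)=\k$. Thus $\Hom(\Phi X,\k)=\Hom(X,\k)$ for $X\in\mV$, and $\Phi$ is full on $\mV$ by rigidity. For $M\in\mP$, every morphism $\k\to\Phi M$ lands in $\Phi(M_{[0]})$, so it comes from $\mP$. By rigidity again, $\Phi$ is full.
\epf

When $H$ is the Hopf coradical, (b) implies that $L$ is generated by the first term of its coradical filtration.

\subsection{The diagonal case}

\begin{theorem}\label{thm:diagonal}
A pair $(L,H)$ is split in each of the following cases.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item The composition factors of $V$ are one-dimensional, and $V$ has no isolated quotient.
\item $V$ is a principal realization of diagonal type, and $\Ext^2_{\mZ}(\k x_i,\k)=0$ for every isolated vertex $i$ with $q_{ii}=-1$.
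\end{enumerate}
In particular, $L$ is then a cocycle deformation of $\B(V)\#H$.
\end{theorem}
\pf
In both cases the simple objects of $\mV$ are one-dimensional, and their classes commute because $\mV$ is braided. So $P$ is pointed with abelian group, and $(P,K)$ is split by Lemma \ref{lem:pointed}. Theorem \ref{thm:triangular}(a), applied with $C=\pi(K)$, gives $R=\B(V)$. Now (a) follows from Theorem \ref{thm:reduction}.

For (b), write $V=V_0\oplus V_1$, where $V_0$ is spanned by the isolated vertices labeled $-1$. The class $\kappa$ vanishes on $V_0$ by hypothesis. Since $\B(V)$ is finite-dimensional, $q_{jj}\neq1$ for all $j$; hence $V_1$ has no nonzero transparent quotient. By Corollary \ref{cor:ext}(a) and Lemma \ref{lem:kappa}, \eqref{eqn:star} holds. So $V_P\simeq\Phi_P(V)$.

Let $B\supseteq E$ be a splitting algebra for $(P,K)$, and write $c'$ for the half-braiding given by its $K$-action. Forgetting this action, $B$ is an algebra in ${}^P\mM=\mP\subseteq\mE$. The symbol of $E$ for $(L,H)$ is bijective, by Proposition \ref{pro:P}. It remains to see that $c$ and $c'$ define the same algebra $B\,\underline\ot\,\B(V)$.

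Let $X=\k x_i$. The morphisms $c_{X,E}$ and $c'_{X,E}$ of $\mP$ agree on $X\ot\k1$, and they induce the same map on the quotient $X\ot V$. Their difference is therefore a morphism $X\ot V\to X$. It is zero, since $X$ is invertible and $\Hom(V,\k)=0$. As $E$ generates $B$ and the $x_i$ generate $\B(V)$, we conclude that $c_{\B(V),B}=c'_{\B(V),B}$.
\epf

\begin{rem}\label{rem:open}
The hypothesis on $\Ext^2$ in (b) holds when $H$ is semisimple. We used it only to know that $\kappa$ vanishes on $V_0$. We do not know whether this vanishing can fail for a finite-dimensional $H$.
\end{rem}

\subsection{The liftings}
Let $H$ be any finite-dimensional Hopf algebra, and let $V\in\ydh$ be a principal realization of diagonal type with $\dim\B(V)<\infty$. To list the split liftings of $V$, we list its torsors. Set
\[
\mR=\{\bs\lambda\in\k^{\Gc(V)}\mid\lambda_r=0\text{ if }\chi_r\neq\epsilon\}.
\]

\begin{pro}\label{pro:torsors}
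For each $\bs\lambda\in\mR$ and $\partial\in\Ext^1_H(V,\k)$ there is a torsor $B(\bs\lambda,\partial)$, constructed below, whose generating submodule has extension class $\partial$. Every torsor is isomorphic to one of these.
\end{pro}
\pf
\emph{Step 1. We may assume that $H=\B(W)\#\k\Lambda$, with $\Lambda$ abelian.}
Let $\Xi$ be the abelian group generated by the $\chi_i$. Let $\mathcal N\subseteq{}_H\mM$ consist of the modules whose composition factors lie in $\Xi$. Every torsor lies in $\mathcal N$. Definition \ref{def:torsor}, the set $\mR$ and the space $\Ext^1_H(V,\k)$ depend only on the tensor category $\mathcal N$ and on the objects $\k x_i$ of its center.

Now $\mathcal N={}_{Q^*}\mM$, where $Q$ is the largest Hopf subalgebra of $H^*$ with coradical $\k\Xi$. We apply Theorem \ref{thm:pointed}(b) to $Q$ and dualize. It follows that $Q^*$ is a Drinfeld twist of a Hopf algebra $\B(W)\#\k\Lambda$, with $\Lambda=\widehat\Xi$, by a twist that acts trivially on tensor products of characters. We transport torsors along this twist.

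\emph{Step 2. Construction.}
Let $(z_j)$ be a diagonal basis of $W$, with characters $\eta_j$. The $z_j$ act by zero on $V$, and the Yetter--Drinfeld condition says that $c^2_{V,W}=\id$. Hence
\[
\B(V)\#H=\B(V\oplus W)\#\k\Lambda,
\]
and $\Gc(V\oplus W)$ consists of $\Gc(V)$, $\Gc(W)$ and the elements $(\ad z_j)x_i$. The pairs $(i,j)$ with $\eta_j\chi_i=\epsilon$ index a basis of $\Ext^1_H(V,\k)$. Let $\partial_{ij}$ be the coordinates of $\partial$, and put $\partial_{ij}=0$ for the other pairs.

We form the cleft object $\mA$ of Theorem \ref{thm:pointed}(c) with the following parameters: $\bs\lambda$ on $\Gc(V)$, $\partial_{ij}$ on $(\ad z_j)x_i$, and $0$ on $\Gc(W)$. We normalize the cleaving maps to be the identity on the subalgebra generated by $W$. Then $\mA$ contains $H$ as a comodule subalgebra.

Let $y_i\in\mA$ be the image of $x_i$, and let $B(\bs\lambda,\partial)$ be the subalgebra generated by the $y_i$. It is stable under $\ad H$, since $(\ad z_j)y_i=\partial_{ij}$. It is coinvariant for the projection $\B(V)\#H\to H$, and together with $H$ it generates $\mA$. So $\mA=B(\bs\lambda,\partial)\#H$. Thus $B(\bs\lambda,\partial)$ has the dimension of $\B(V)$, and the coaction of $\mA$ provides $\rho$.

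\emph{Step 3. Exhaustion.}
Let $B$ be a torsor, and lift each $x_i$ to a $\Lambda$-eigenvector $y_i\in E$. Then $B\#H$ is a quotient of the comodule algebra $\mA_0$. Assume that it is a quotient of $\mA_k$. For $r\in\Gc_k$, the image of $\gamma_k(r)$ in $B\#H$ is coinvariant. By Lemma \ref{lem:galois} it is a scalar $\lambda_r$. This scalar is zero if $\chi_r\neq\epsilon$, by $\Lambda$-linearity, and it is zero if $r\in\Gc(W)$. So $B\#H$ is a quotient of $\mA_{k+1}$. After the last stratum we have a surjection $B(\bs\lambda,\partial)\#H\to B\#H$, which is bijective by dimension.
\epf

\begin{definition}\label{def:u}
We let $\u(\bs\lambda,\partial)$ be the left Schauenburg Hopf algebra \cite{S} of the right $\B(V)\#H$-Galois object $B(\bs\lambda,\partial)\#H$.
\end{definition}

\begin{theorem}\label{thm:list}
Each $\u(\bs\lambda,\partial)$ is a lifting of $V$ over $H$ and a cocycle deformation of $\B(V)\#H$. Conversely, let $(L,H)$ be a pair with infinitesimal braiding $V$, and assume the hypothesis of Theorem \ref{thm:diagonal}(b). Then $L\simeq\u(\bs\lambda,\partial)$ for some $\bs\lambda\in\mR$ and $\partial\in\Ext^1_H(V,\k)$.
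\end{theorem}
\pf
The Galois object contains $H$. So $\u(\bs\lambda,\partial)$ contains $H$, and the associated tensor equivalence is the identity on ${}^H\mM$. The proof of (i)$\Rightarrow$(ii) in Proposition \ref{pro:split} shows that the infinitesimal braiding is $V$ and that the diagram is $\B(V)$.

Conversely, $(L,H)$ has a splitting algebra $B$, by Theorem \ref{thm:diagonal}. By Lemma \ref{lem:galois}, $L$ is the left Schauenburg Hopf algebra of $B\#H$. Now apply Proposition \ref{pro:torsors}.
\epf

The parameter $\partial$ does not appear over semisimple Hopf algebras. To see its effect, write $h\cdot y_i=\chi_i(h)y_i+\partial_i(h)1$ and $\delta(y_i)=a_i\ot1+g_i\ot y_i$. The elements $a_i$ satisfy $\Delta(a_i)=a_i\ot1+g_i\ot a_i$, and together with $H$ they generate $\u(\bs\lambda,\partial)$. Equation \eqref{eqn:yd} becomes
\begin{equation}\label{eqn:cross}
h_{(1)}a_iS(h_{(2)})=\chi_i(h)a_i+\partial_i(h)1-\partial_i(h_{(2)})\,h_{(1)}g_iS(h_{(3)}),\qquad h\in H.
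\end{equation}

\begin{exa}
Let $V$ be of Cartan type $G_2$. Its diagram is connected, so Theorem \ref{thm:list} gives all liftings over every finite-dimensional $H$. Suppose that $\Ext^1_H(V,\k)=0$. Then we can take $\partial_i=0$ in \eqref{eqn:cross}, and the liftings are quotients of $T(V)\#H$ by the same relations as over a group algebra. So the description in \cite{GJ} is complete for all such $H$, semisimple or not. In general the family $\u(\bs\lambda,\partial)$ has $\dim\Ext^1_H(V,\k)$ further parameters. For example, a small quantum group of type $G_2$, regarded as a lifting over its Borel subalgebra, has $\partial\neq0$.
\end{exa}

\section*{Appendix}

The relations of the liftings in \cite{GJ} are computed from coproducts of root vectors, and two conjectures are made there about the shape of these coproducts. We prove them by a convexity argument, similar to those used for cuspidal modules in \cite{TW}.

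Let $V$ be of diagonal type with $\dim\B(V)<\infty$, and let $\widetilde\B$ be its distinguished pre-Nichols algebra. A reduced expression $s_{i_1}\cdots s_{i_M}$ of the longest element of the Weyl groupoid orders the positive roots as $\beta_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})$, and it defines root vectors $x_{\beta_k}$. We use two results of \cite[\S\S3--4]{A-distinguished}.
\begin{itemize}[leftmargin=*]\renewcommand{\labelitemi}{$\circ$}
\item The monomials $x_{\beta_M}^{n_M}\cdots x_{\beta_1}^{n_1}$ form a basis of $\widetilde\B$. Let $\widetilde\B_{<k}$ and $\widetilde\B_{>k}$ be spanned by the monomials involving only indices $<k$ and $>k$, respectively.
\item The element $\bar\Delta(x_{\beta_k})=\Delta(x_{\beta_k})-x_{\beta_k}\ot1-1\ot x_{\beta_k}$ lies in $\widetilde\B_{<k}\ot\widetilde\B$.
\end{itemize}

\begin{apptheorem}
We have $\bar\Delta(x_{\beta_k})\in\widetilde\B_{<k}\ot\widetilde\B_{>k}$ for all $k$. That is, Conjecture 2 of \cite{GJ} holds. Hence so does Conjecture 1, the analogous statement for the powers $x_\alpha^{N_\alpha}$.
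\end{apptheorem}
\pf
It is shown in \cite[\S3.3]{GJ} that Conjecture 2 implies Conjecture 1. We prove the inclusion by descending induction on $k$.

Let $f(\nu)$ be the sum of the coordinates of $s_{i_{k-1}}\cdots s_{i_1}(\nu)$ other than the $i_k$-th. This linear form satisfies $f(\beta_j)<0$ for $j<k$, $f(\beta_k)=0$, and $f(\beta_j)>0$ for $j>k$. For a homogeneous element $x$ we write $f(x)=f(\deg x)$. Let $\widetilde\B^{f>0}$ be spanned by the homogeneous $x$ with $f(x)>0$, and set
\[
C=\{x\in\widetilde\B\mid\Delta(x)\in x\ot1+\widetilde\B\ot\widetilde\B^{f>0}\}.
\]
This is a graded subalgebra. It contains $x_{\beta_j}$ for $j>k$, by the inductive hypothesis, so $\widetilde\B_{>k}\subseteq C$.

We claim that $C=\widetilde\B_{>k}$. If not, $C$ contains a nonzero homogeneous element $x=\sum_vu_vv$, where $u_v\in\widetilde\B_{>k}$ and $v$ runs over the nonconstant monomials in $x_{\beta_k},\dots,x_{\beta_1}$. Among the degrees of the $v$ with $u_v\neq0$, choose $\nu$ with $f(\nu)$ minimal and, subject to this, of maximal height.

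A homogeneous term of $\Delta(u_v)\Delta(v)$ is a multiple of $u'v'\ot u''v''$. Here either $u''$ is a scalar or $f(u'')>0$, because $u_v\in C$. Also $f(v')\leq0$, by the second result quoted above. Therefore
\[
f(u''v'')\geq f(v'')\geq f(v)\geq f(\nu).
\]
If $u''v''$ has degree $\nu$, then equality holds throughout, so $u''$ is a scalar. By the choice of the height, $v'$ is a scalar too. Hence the component of $\Delta(x)$ with right degree $\nu$ is $\sum_{\deg v=\nu}u_v\ot v\neq0$. Since $\nu\neq0$ and $f(\nu)\leq0$, this contradicts $x\in C$. The claim follows.

Finally, write $\bar\Delta(x_{\beta_k})=\sum_w w\ot y_w$, where $w$ runs over the nonconstant monomials of $\widetilde\B_{<k}$. Then $f(y_w)=-f(w)>0$. By coassociativity, the degree of any nonconstant right tensorand of $\Delta(y_w)$ is also a right degree in $\bar\Delta(x_{\beta_k})$, so $f$ is positive on it. Thus $y_w\in C=\widetilde\B_{>k}$.
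\epf

\end{document}
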